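# The Real theta bundle of a Klein surface, via the Abel map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okonek and Teleman determined the theta and determinant line bundles on the Jacobian of a Klein surface as Real line bundles. We give a short proof of their theorem. The main difficulty is to evaluate a Stiefel–Whitney class on the real circles of the curve. We do this with one exact sequence, by pulling the theta bundle back to the curve. The proof uses no spin structures, Yang–Mills theory or degeneration of surfaces, and it treats all topological types at once.

## 1. The theorem

A *Real line bundle* on a manifold with involution is a smooth complex line bundle $L$ with an antilinear involution covering the given one. Its fixed points form a real line bundle $L^{\mathbb R}$ over the fixed locus. A *Real holomorphic* line bundle is a holomorphic line bundle with such an involution that is antiholomorphic.

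Let $T=V/\Lambda$ be a torus with a linear involution $\tau$. The identity component of $T^\tau$ is $V^\tau/\Lambda^\tau$. A Real line bundle $L$ on $T$ therefore has two invariants:
$$c_1(L)\in \operatorname{Alt}^2(\Lambda,\mathbb Z),\qquad w_L:=w_1\big(L^{\mathbb R}|_{V^\tau/\Lambda^\tau}\big)\in\operatorname{Hom}(\Lambda^\tau,\mathbb Z_2).$$

Let $C$ be a compact connected Riemann surface of genus $g$. Let $\iota$ be an antiholomorphic involution of $C$ with fixed circles $C_1,\dots,C_r$, where $r\ge1$. Orient these circles arbitrarily. For a Real line bundle $\xi$ on $C$ put
$$\varepsilon_i(\xi)=\langle w_1(\xi^{\mathbb R}),[C_i]\rangle\in\mathbb Z_2 .$$
This is additive in $\xi$. For $p\in C^\iota$, counting the zeros of the canonical section shows that $\varepsilon_i(\mathcal O(p))$ is $1$ if $p\in C_i$ and $0$ otherwise.

The Jacobian $J=\operatorname{Pic}^0(C)$ carries the involution $\tau[M]=[\iota^*\overline M]$. The Abel map $x\mapsto\mathcal O(x-p)$ identifies $H_1(C,\mathbb Z)$ with the lattice $\Lambda$ of $J$, independently of $p$. This map is equivariant when $p\in C^\iota$, so $\tau=\iota_*$ on $\Lambda$.

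Let $\Theta=\{M: h^0(M)>0\}\subset\operatorname{Pic}^{g-1}(C)$. If $\xi$ is a Real holomorphic line bundle of degree $g-1$, the divisor $\Theta-[\xi]$ is $\tau$-invariant. It defines the Real holomorphic line bundle
$$L_\xi=\mathcal O_J(\Theta-[\xi]).$$

Fix $p_0\in C^\iota$, and let $\mathcal P$ be the Poincaré bundle on $J\times C$ that is trivial on $J\times\{p_0\}$. For a Real holomorphic line bundle $\zeta$ on $C$, let $D_\zeta$ be the determinant bundle of the Dolbeault operators of the family $\mathcal P\otimes\zeta$. It is a Real holomorphic line bundle on $J$, with fibres $\det H^1\otimes(\det H^0)^{-1}$.

**Theorem (Okonek–Teleman).**

**(a)** *For every Real holomorphic line bundle $\xi$ of degree $g-1$, the class $c_1(L_\xi)$ is the intersection form, and $w_{L_\xi}$ is the unique homomorphism $w:\Lambda^\tau\to\mathbb Z_2$ such that*
$$w(a+\tau a)=a\cdot\tau a \bmod 2\quad(a\in\Lambda),\qquad w([C_i])=\varepsilon_i(\xi)+1\quad(1\le i\le r).$$

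**(b)** *For every Real theta characteristic $\kappa$ and every $d\in\mathbb Z$, there are Real isomorphisms $D_\kappa\cong L_\kappa$ and $D_{\mathcal O(dp_0)}\cong L_{\mathcal O((g-1)p_0)}$. Their invariants are thus given by* (a), *with*
$$w_{D_\kappa}([C_i])=\varepsilon_i(\kappa)+1,\qquad 
w_{D_{\mathcal O(dp_0)}}([C_i])=\begin{cases}1&p_0\notin C_i,\\ g\bmod 2&p_0\in C_i.\end{cases}$$

**(c)** *These invariants determine the bundles up to smooth Real isomorphism, that is, as elements of the group $H^1_{\mathbb Z_2}(J,\underline S^1(1))$ of Real line bundles.*

This contains the final result of [OT], Theorem 4.15, as well as Theorem 4.10, Proposition 4.13 and Corollary 4.14 there.

*Conventions.* In [OT] the lattice is written as $H^1(C,\mathbb Z)$. Poincaré duality turns our $\tau$, intersection form and $[C_i]$ into their $-\iota^*$, $u_C$ and $[C_i]^\vee$. Our $D_\kappa$ is their $\det\operatorname{ind}\bar\partial_{\kappa,p_0}$, and $D_{\mathcal O(dp_0)}$ is the translate to $J$ of their $\det\operatorname{ind}\delta^L_{p_0}$. We use the sign convention under which the determinant bundle is $\mathcal O(\Theta)$, as in their theorem. The dual convention negates $c_1$ and leaves $w$ unchanged.

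## 2. Earlier proofs and what is new

The Chern class is classical. The substance of the theorem is the value of $w([C_i])$, and I know of three earlier approaches to it.

1. **Okonek and Teleman [OT]** express $w$ through Yang–Mills holonomy and Appell–Humbert data. For a theta characteristic, Riemann's singularity theorem converts these data into Mumford's quadratic form. They evaluate this form on $[C_i]$ using theorems of Atiyah, Johnson and Libgober and a lifting construction for spin structures. To reach general $\xi$, they use the existence of a Real theta characteristic in each real component of $\operatorname{Pic}^{g-1}(C)$.

2. **Crétois [Cr, Théorèmes 3.4, 3.5]** computes $w_1$ of the determinant bundle on the real Picard group from the action of Real bundle automorphisms on orientations. In rank one, he describes their action on real spin structures, analyses the cokernel of a real Cauchy–Riemann operator on the trivial bundle, and reduces to that case by elementary transformations.

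3. **Georgieva [G, Theorem 1.1] and Georgieva–Zinger [GZ, Theorem 1.1]** prove much more general formulas for loops of real Cauchy–Riemann operators, in which the factor $\varepsilon_i+1$ appears. They split off the boundary circles and crosscaps by degeneration and use gluing isomorphisms for determinant lines.

In related recent work, Bonciocat [B] computes Stiefel–Whitney classes of real symmetric products of the surface punctured once on each real circle.

**What is new here is the proof.** Its main observation is that Riemann's classical description of the pullback of $\Theta$ to the curve gives $w([C_i])$ directly, for all $\xi$ at once (Lemma 1). We reprove the pullback formula by one elementary transformation at a moving point. This replaces the whole chain of arguments in item 1, and it needs no study of loops of operators.

The remaining steps are also short. Lemma 3 is deduced in [OT] from the Costa–Natanzon normal forms, with separate orientable and non-orientable cases. Here it follows from one cellular argument. Lemmas 2 and 4 keep the idea from [OT] of reading $w$ as a holonomy, but need only an averaged connection. Yang–Mills moduli spaces, Comessatti bases and the equivariant spectral sequence are not used, nor is any result of the papers above.

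## 3. Standard facts used

We use two facts about complex curves. Neither involves a real structure, and both are also taken as known in [OT]. Let $S$ be a smooth variety and $\pi:S\times C\to S$ the projection. For a coherent sheaf $\mathcal F$ on $S\times C$ that is flat over $S$, put $D(\mathcal F)=(\det R\pi_*\mathcal F)^{-1}$. Thus $D_\zeta=D(\mathcal P\otimes\zeta)$.

**(F1)** [KM] The operation $D$ commutes with base change and is multiplicative in short exact sequences. If $N$ is a line bundle on $S$ and $s$ is a section of $\pi$, then $D(s_*N)\cong N^{-1}$. Also $D(\mathcal F\otimes\pi^*N)\cong D(\mathcal F)\otimes N^{-\chi}$, where $\chi$ is the fibrewise Euler characteristic.

**(F2)** [ACGH, Chapters I and IV] Applying $D$ to a Poincaré bundle of degree $g-1$ gives $\mathcal O(\Theta)$. The Chern class of $\mathcal O(\Theta)$ is the intersection form.

Let $\mathcal M$ be a family of line bundles of degree $g-1$, with classifying map $m:S\to\operatorname{Pic}^{g-1}(C)$. It differs from the pullback of a Poincaré bundle by some $\pi^*N$. Since $\chi=0$, we get
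$$D(\mathcal M)\cong m^*\mathcal O(\Theta).\tag{1}$$

The following remark spares us from tracking Real structures through these isomorphisms.

**(R)** *On a compact connected complex manifold, Real holomorphic line bundles $(L,\sigma)$ and $(L',\sigma')$ that are holomorphically isomorphic are Real isomorphic.*

Indeed, the holomorphic homomorphisms $L\to L'$ form a complex line. The antilinear involution $\phi\mapsto\sigma'\phi\sigma$ of this line has a nonzero fixed vector.

## 4. The proof

### The real circles

**Lemma 1.** $w_{L_\xi}([C_i])=\varepsilon_i(\xi)+1$.

*Proof.* Choose $p\in C_i$, put $\eta=\xi(p)$, and consider the equivariant map
$$f:C\to J,\qquad f(x)=\mathcal O(p-x).$$
On $C\times C$, with the first factor as parameter space, restriction to the diagonal $\Delta$ gives an exact sequence
$$0\to\mathcal M\to \mathrm{pr}_2^*\eta\to\Delta_*\eta\to0 .$$
The member of $\mathcal M$ over $x$ is $\eta(-x)=\xi\otimes f(x)$, so $D(\mathcal M)\cong f^*L_\xi$ by (1). The middle family is constant, so its determinant is trivial. The last term has $D(\Delta_*\eta)\cong\eta^{-1}$. Hence
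$$f^*L_\xi\cong\xi(p),$$
and by (R) the isomorphism can be chosen Real. Evaluate $w_1$ of the real parts on $C_i$. Since $f_*[C_i]=-[C_i]$, we obtain $w_{L_\xi}([C_i])=\varepsilon_i(\xi(p))=\varepsilon_i(\xi)+1$. ∎

### The classes $a+\tau a$

Let $L$ be a Real line bundle on a torus $(T=V/\Lambda,\tau)$, with an invariant Hermitian metric. Averaging a unitary connection with its image under the Real structure gives an invariant unitary connection $\nabla$. Its Chern form $\omega=\frac{i}{2\pi}F_\nabla$ satisfies $\tau^*\omega=-\omega$.

For $\lambda\in\Lambda$, let $h(\lambda)\in S^1$ be the holonomy along the loop $t\mapsto t\lambda$, $0\le t\le1$. Parallel transport commutes with the Real structure. In particular it preserves $L^{\mathbb R}$ along paths in $T^\tau$. Therefore
$$h(\tau\lambda)=\overline{h(\lambda)}\quad(\lambda\in\Lambda),\qquad h(\lambda)=(-1)^{w_L(\lambda)}\quad(\lambda\in\Lambda^\tau).\tag{2}$$

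**Lemma 2.** $w_L(a+\tau a)=c_1(L)(a,\tau a) \bmod 2$ *for all $a\in\Lambda$.*

*Proof.* Define $\phi:[0,1]^2\to T$ by $\phi(s,t)=sa+t\,\tau a$. The integral of $\phi^*\omega$ is $n=c_1(L)(a,\tau a)$. Exchanging $s$ and $t$ reverses both the orientation and the sign of $\phi^*\omega$. So the integral over the triangle $t\le s$ is $n/2$. By Stokes' formula, the holonomy around this triangle is
$$h(a)\,h(\tau a)\,h(a+\tau a)^{-1}=e^{2\pi i\,n/2}=(-1)^n.$$
Now apply (2). ∎

### These classes generate

**Lemma 3.** *The group $H_1(C,\mathbb Z)^{\iota_*}$ is generated by the $[C_i]$ and the classes $a+\iota_*a$.*

*Proof.* The quotient $C/\iota$ is a compact connected surface with boundary circles $C_1,\dots,C_r$. Its usual polygon presentation, orientable or not, is a cell structure with one vertex on each boundary circle, no other vertices, and one face. Lift this structure to $C$. All vertices are then fixed by $\iota$. The edges are the loops $C_i$ and pairs $e_j,\iota e_j$, and there are two faces $F,\iota F$.

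Since $\iota$ reverses orientation, the chain $F-\iota F$ is a fundamental cycle. So $\partial F=\iota\,\partial F$, and every cellular 1-boundary is $\iota$-invariant.

Let $z$ be a cellular 1-cycle whose class is invariant. Then $z-\iota z$ is a boundary, hence invariant. It is also anti-invariant, so it is zero. Thus
$$z=\sum n_iC_i+y+\iota y,$$
where $y$ is an integer combination of the $e_j$. As the vertices are fixed, $0=\partial z=2\,\partial y$. So $y$ is a cycle. ∎

### The invariants are complete

**Lemma 4.** *A Real line bundle $L$ on $(T,\tau)$ with $c_1(L)=0$ and $w_L=0$ is trivial as a Real bundle.*

*Proof.* As a complex line bundle $L$ is trivial, so it has a flat unitary connection. Its average $\nabla$ is flat and invariant. Then $h:\Lambda\to S^1$ is a character, and it is trivial on $\Lambda^\tau$ by (2).

The group $\Lambda/\Lambda^\tau$ is torsion-free, hence free. So $h=e^{2\pi i\ell}$ for a linear form $\ell:V\to\mathbb R$ vanishing on $V^\tau$. Since $v+\tau v\in V^\tau$ for all $v$, we have $\ell\circ\tau=-\ell$. The flat connection $\nabla+2\pi i\,d\ell$ is therefore invariant, and it has trivial holonomy. Its parallel section through a nonzero vector of $L^{\mathbb R}_0$ is invariant and nowhere zero. ∎

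### Proof of the theorem

(a) The Chern class is given by (F2). Lemmas 1 and 2 give the two formulas, and Lemma 3 gives uniqueness.

(b) By (1) and (R), $D_\xi\cong L_\xi$ whenever $\deg\xi=g-1$. This covers $\kappa$ and $\mathcal O((g-1)p_0)$. For any $d$, the quotient of $\mathcal P\otimes\mathcal O(dp_0)$ by $\mathcal P\otimes\mathcal O((d-1)p_0)$ is the trivial line bundle on $J\times\{p_0\}$. By (F1) and (R), the Real bundle $D_{\mathcal O(dp_0)}$ is therefore independent of $d$. Finally, $\varepsilon_i(\mathcal O((g-1)p_0))$ is $g-1 \bmod 2$ if $p_0\in C_i$, and $0$ otherwise.

(c) If $L$ and $L'$ have the same invariants, apply Lemma 4 to $L'\otimes L^{-1}$. ∎

## 5. Complements

The proof of the theorem is complete. We now recover three accompanying results of [OT], none of which was needed above.

### The other components of $J^\tau$

Every $\nu\in J^\tau$ is represented by a Real holomorphic line bundle. Indeed, $\iota$ has an antilinear antiholomorphic lift to $\nu$. The square of this lift is a constant, which is positive, as one sees on the fibre over $p_0$. So the lift can be rescaled to an involution.

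Translation by $\nu$ pulls $L_\xi$ back to $L_{\xi\otimes\nu}$. Hence, on the component of $J^\tau$ through $\nu$, the class $w_1(L_\xi^{\mathbb R})$ is given by
$$a+\tau a\mapsto a\cdot\tau a,\qquad [C_i]\mapsto\varepsilon_i(\xi)+\varepsilon_i(\nu)+1 .$$

### Mumford's quadratic form

For a theta characteristic $\kappa$ and $\lambda\in\Lambda$, put
$$q_\kappa(\lambda)=h^0(\kappa\otimes[\lambda/2])+h^0(\kappa)\bmod 2 .$$
The next formula is [OT, Theorem 4.3], obtained earlier for effective $\kappa$ by Natanzon [N]. In [OT] it is the key step towards the theorem. Here it is a consequence.

**Corollary.** *If $\kappa$ is Real, then $q_\kappa([C_i])=\varepsilon_i(\kappa)+1$.*

*Proof.* By Lemma 1 it suffices to show that $w_{L_\kappa}(\lambda)=q_\kappa(\lambda)$ for $\lambda\in\Lambda^\tau$.

By Riemann–Roch, $\Theta-[\kappa]$ is invariant under $x\mapsto-x$. Pullback of meromorphic functions therefore gives a linear involution $j$ of $L_\kappa$, covering $-1$ and commuting with the Real structure. At a 2-torsion point $x$, the leading term of a local equation shows that $j$ acts on the fibre by $(-1)^m$, where $m$ is the multiplicity of the divisor at $x$. Riemann's singularity theorem [ACGH, Chapter VI] says that $m=h^0(\kappa\otimes x)$.

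Pull $L_\kappa^{\mathbb R}$ back to $\mathbb R/\mathbb Z$ by $t\mapsto t\lambda$. Choose a nowhere zero section $s$ over $[0,\frac12]$. Then $j$ carries $s$ to a section over $[-\frac12,0]$. At the two common endpoints these sections differ by the signs $(-1)^{h^0(\kappa)}$ and $(-1)^{h^0(\kappa\otimes[\lambda/2])}$. The monodromy $(-1)^{w_{L_\kappa}(\lambda)}$ is the product of these signs. ∎

### The whole group of Real line bundles

By Lemmas 2 and 4, the map $L\mapsto(c_1(L),w_L)$ embeds the group of Real line bundles on $(T,\tau)$ into the group of pairs $(u,w)$ satisfying
$$\tau^*u=-u,\qquad w(a+\tau a)=u(a,\tau a)\bmod2 .$$
The usual factors of automorphy show that every such pair occurs, which gives [OT, Theorem 3.12].

Write $u(a,b)=B(a,b)-B(b,a)$ with $B$ integral and bilinear, and put $q(a)=B(a,a)\bmod 2$. Then $q(a+b)=q(a)+q(b)+u(a,b)$. The form $u$ vanishes on the direct summand $\Lambda^\tau$, so $q$ is additive there. After adding a homomorphism to $q$, we may assume $q|_{\Lambda^\tau}=w$. The condition on $w(a+\tau a)$ then says that $q(\tau a)=q(a)$.

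Let $L$ be the quotient of $V\times\mathbb C$ by the $\Lambda$-action
$$\lambda\cdot(v,z)=\big(v+\lambda,\ (-1)^{q(\lambda)}e^{\pi i\,u(\lambda,v)}z\big).$$
The involution $(v,z)\mapsto(\tau v,\bar z)$ descends to $L$. So does the connection $d-\pi i\,u(v,dv)$, whose Chern form is $u$. On $V^\tau\times\mathbb R$, an element $\lambda\in\Lambda^\tau$ multiplies the second coordinate by $(-1)^{w(\lambda)}$. Hence $(c_1(L),w_L)=(u,w)$.

## References

- **[ACGH]** E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.
- **[B]** C. M. Bonciocat, *Real Heegaard Floer homology with integral coefficients*, arXiv:2608.15027.
- **[Cr]** R. Crétois, *Automorphismes réels d'un fibré et opérateurs de Cauchy-Riemann*, arXiv:1110.6899.
- **[G]** P. Georgieva, *The orientability problem in open Gromov-Witten theory*, arXiv:1207.5471.
- **[GZ]** P. Georgieva, A. Zinger, *The moduli space of maps with crosscaps: Fredholm theory and orientability*, arXiv:1301.1074.
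- **[KM]** F. Knudsen, D. Mumford, *The projectivity of the moduli space of stable curves I: Preliminaries on "det" and "Div"*, Math. Scand. 39 (1976), 19–55.
- **[N]** S. M. Natanzon, *Moduli of Riemann Surfaces, Real Algebraic Curves, and Their Superanalogs*, American Mathematical Society, 2004.
- **[OT]** C. Okonek, A. Teleman, *Abelian Yang-Mills theory on Real tori and Theta divisors of Klein surfaces*, Comm. Math. Phys. 323 (2013), 813–858; arXiv:1011.1240.
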